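\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
    \newtheorem{definition}{Definition}[section]
    \newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Logarithmic bound for damped solitary waves]{A short proof of the logarithmic bound for solitary waves of the damped nonlinear Klein-Gordon equation with a delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitary waves of
\begin{align*}
\partial_t^2u-\partial_x^2u+2\alpha\partial_tu+u-\gamma\delta_0u-|u|^{p-1}u=0,\qquad x\in\R,
\end{align*}
which escape from the potential as $t\to\infty$. For $p>2$, Ishizuka proved that a single solitary wave ($\gamma<0$) and an even 2-solitary wave ($\gamma\leq-2$) stay within distance $\frac12\log t+O(1)$ of the origin. We give a short, self-contained proof, based on one static inequality and the dissipation of energy. It needs no equation for the center and no analysis of the unstable mode, and it applies to all $p>1$. We also show that the bound is sharp, except for even 2-solitary waves with $\gamma=-2$, where the distance is $\frac1{p+1}\log t+O(1)$.
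\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $p>1$, $\alpha>0$, $\gamma<2$ and $f(u)=|u|^{p-1}u$. This paper concerns real solutions of
\begin{align}\label{DNKG}\tag{DNKG}
\partial_t^2u+2\alpha\partial_tu+Au-f(u)=0,\qquad A=-\partial_x^2+1-\gamma\delta_0,
\end{align}
where $x\in\R$ and $\delta_0$ is the Dirac mass at $0$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and for the duality between $H^{-1}$ and $H^1$. Since $\gamma<2$ and $2\|\varphi\|_{L^\infty}^2\leq\|\varphi\|_{H^1}^2$, we have
\begin{align}\label{coer}
\langle A\varphi,\varphi\rangle=\|\varphi\|_{H^1}^2-\gamma\varphi(0)^2\sim\|\varphi\|_{H^1}^2.
\end{align}
In particular $A:H^1\to H^{-1}$ is an isomorphism. The action and its derivative are
\begin{align*}
J(\varphi)=\frac12\langle A\varphi,\varphi\rangle-\frac1{p+1}\|\varphi\|_{L^{p+1}}^{p+1},\qquad J'(\varphi)=A\varphi-f(\varphi).
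\end{align*}

A \textit{global solution} is a function $\vec u=(u,\partial_tu)\in C([0,\infty),H^1\times L^2)$ which satisfies \eqref{DNKG} in $H^{-1}$. It obeys the usual energy identity
\begin{align}\label{energy}
E(t):=\frac12\|\partial_tu(t)\|_{L^2}^2+J(u(t)),\qquad E'(t)=-2\alpha\|\partial_tu(t)\|_{L^2}^2.
\end{align}
(To justify it, test \eqref{DNKG} with $\mathbf 1_{[0,N]}(A)\partial_tu$, integrate in time and let $N\to\infty$.)

The ground state of the equation without potential is
\begin{align*}
Q(x)=\left(\frac{p+1}{2\cosh^2\big(\frac{p-1}2x\big)}\right)^{\frac1{p-1}}.
\end{align*}
It is even, decreases on $[0,\infty)$, and satisfies
\begin{align}\label{Q}
Q''=Q-Q^p,\qquad (Q')^2=Q^2-\frac2{p+1}Q^{p+1},\qquad |Q'|\leq Q\lesssim e^{-|x|}.
\end{align}

\subsection{Main results}
The following two classes of solutions were introduced in \cite{I}.

\begin{definition}\label{def}
Let $\vec u$ be a global solution with $\|\partial_tu(t)\|_{L^2}\to0$ as $t\to\infty$.
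\begin{enumerate}
\item It is a \textit{single solitary wave} if, for some $\sigma=\pm1$ and $z:[0,\infty)\to\R$,
\begin{align*}
\|u(t)-\sigma Q(\cdot-z(t))\|_{H^1}\to0,\qquad |z(t)|\to\infty.
\end{align*}
\item It is an \textit{even 2-solitary wave} if it is even in $x$ and, for some $\sigma=\pm1$ and $z:[0,\infty)\to\R$,
\begin{align*}
\|u(t)-\sigma\{Q(\cdot-z(t))+Q(\cdot+z(t))\}\|_{H^1}\to0,\qquad z(t)\to\infty.
\end{align*}
\end{enumerate}
\end{definition}

No regularity of $z$ is assumed. We call these situations Case 1 and Case 2, and we set
\begin{align*}
\kappa=\begin{cases}p+1&\text{in Case 2 with }\gamma=-2,\\ 2&\text{otherwise}.\end{cases}
\end{align*}

For $p>2$, Ishizuka \cite{I} obtained soliton resolution for \eqref{DNKG}, and showed that Case 1 occurs when $\gamma<0$ and Case 2 occurs when $\gamma\leq-2$. The main result of that paper, \cite[Theorem 1.3]{I}, says that in these ranges $|z(t)|-\frac12\log t$ is bounded above for large $t$. Our purpose is to give a simpler proof of this bound. Since $\kappa\geq2$, both of its cases are contained in the following statement.

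\begin{theorem}\label{main}
Let $p>1$, $\alpha>0$ and $\gamma<2$. If $\vec u$ is a single solitary wave or an even 2-solitary wave, then there exists $C>0$ such that, for all large $t$,
\begin{align*}
|z(t)|\leq\frac1\kappa\log t+C.
\end{align*}
\end{theorem}

The idea is to estimate the time needed for a solitary wave to move, without computing its velocity. Near a solitary wave centered at $z$, the energy in excess of the limit is bounded by the dissipation plus $e^{-\kappa|z|}$. Hence the excess falls to the level $e^{-\kappa|z|}$ while the solution hardly moves. After that, by \eqref{energy} and the Cauchy--Schwarz inequality, a displacement of fixed size takes a time at least of order $e^{\kappa|z|}$. Therefore $e^{\kappa|z(t)|}\lesssim t$.

Sections 2 and 3 contain the whole proof, and no result of \cite{I} is used. In Section 4, which is not needed for Theorem \ref{main}, we show that the coefficient $1/\kappa$ is optimal.

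\begin{theorem}\label{sharp}
Under the assumptions of Theorem \ref{main}, if $\gamma\neq0$, then
\begin{align*}
|z(t)|=\frac1\kappa\log t+O(1)\quad\text{as }t\to\infty.
\end{align*}
\end{theorem}

\begin{remark}
The rate $\frac12\log t$ was conjectured in \cite[Remark 5.2]{I}. Theorem \ref{sharp} confirms it, except in Case 2 with $\gamma=-2$. There the repulsion of the potential cancels the attraction of the two waves to leading order, and the separation is slower.
\end{remark}

\subsection{Previous results}
For $\gamma=0$, logarithmic distances between solitary waves were found by C\^ote, Martel, Yuan and Zhao \cite{CMYZ} and by C\^ote, Martel and Yuan \cite{CMY}. The proof in \cite[Section 5]{I} adapts their method. It derives an equation for a modulated center, follows the stable, neutral and unstable modes, proves coercivity of a modified energy, and controls the unstable mode by a bootstrap. Recent work on several solitons, such as \cite{I2,I3}, also proceeds by modulation. For the Schr\"odinger equation with a repulsive delta potential, Gustafson and Inui \cite{GI} studied logarithmic two-solitons and conjectured a threshold at the strength corresponding to $\gamma=-2$.

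Our argument comes instead from the theory of gradient flows. Bounding the motion of an interface by the dissipated energy is the method of Bronsard and Kohn \cite{BK}, which Folino \cite{Fo} carried over to damped hyperbolic equations. Otto and Reznikoff \cite{OR} showed how an energy-dissipation inequality gives a fast relaxation followed by slow motion, and Proposition \ref{slow} is modeled on their result. In those works the slow states are energetically stable, whereas $Q$ is a saddle point of the action. This causes no difficulty here, because the energy of the given solution is already known to decrease to its limit.

The remaining tools are also classical. The functional in Lemma \ref{lyap} is of the type used by Haraux and Jendoubi \cite{HJ}; see Burq, Raugel and Schlag \cite{BRS} for radial damped Klein-Gordon equations. Differentiating its square root is the device of {\L}ojasiewicz and Simon \cite{S}. Lemma \ref{nondeg} is the usual invertibility step of a Lyapunov--Schmidt reduction, as in \cite{FW}. What is new here is the application of this scheme to \eqref{DNKG}, together with the resulting sharp rates.

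\section{The action close to solitary waves}

This section is time-independent. Its goal is the gradient inequality of Proposition \ref{grad}.

\subsection{Choice of the profiles}
Let $J_0$ be the action with $\gamma=0$. To treat both cases at once, we put
\begin{align*}
&\text{Case 1:}&&U_y(x)=Q(x-y),&&X=H^1,&&J_\infty=J_0(Q),\\
&\text{Case 2:}&&U_y(x)=Q(|x|-y),&&X=H^1_{\mathrm{even}},&&J_\infty=2J_0(Q).
\end{align*}
In Case 2, centers are always taken positive, and
\begin{align}\label{glue}
Q(x-y)+Q(x+y)-U_y(x)=Q(|x|+y)\to0\quad\text{in }H^1\text{ as }y\to\infty.
\end{align}
The advantage of $U_y$ over the sum of two waves is that it solves the stationary equation exactly for $x\neq0$. In both cases $y\mapsto U_y$ is $C^1$ with values in $L^2$.

\begin{lemma}\label{profile}
We have $|J(U_y)-J_\infty|+\|J'(U_y)\|_{H^{-1}}^2\lesssim e^{-\kappa|y|}$.
\end{lemma}

\begin{proof}
In Case 1, $J(U_y)-J_\infty=-\frac\gamma2Q(y)^2$ and $J'(U_y)=-\gamma Q(y)\delta_0$, so the claim follows from \eqref{Q}.

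In Case 2, let $m=2Q'-\gamma Q$. The derivative of $U_y$ jumps by $-2Q'(y)$ at the origin. Using \eqref{Q}, we get
\begin{align*}
J'(U_y)=m(y)\delta_0,\qquad J(U_y)-J_\infty=-2\int_y^\infty(Q')^2-\frac\gamma2Q(y)^2=-\int_y^\infty mQ'.
\end{align*}
Since $2(\kappa-1)\geq\kappa$, it suffices to show $|m(y)|\lesssim e^{-(\kappa-1)y}$. This is clear if $\kappa=2$. If $\gamma=-2$, then $m=\frac{4Q^{p+1}}{(p+1)(Q-Q')}\lesssim Q^p$ on $(0,\infty)$.
\end{proof}

\subsection{Nondegeneracy}

\begin{lemma}\label{nondeg}
There exists $\eta\in(0,1)$ such that, if $|y|\geq1/\eta$ and $\epsilon\in X$ satisfies $\|\epsilon\|_{L^\infty}\leq\eta$ and $\langle\epsilon,\partial_yU_y\rangle=0$, then
\begin{align*}
\eta\|\epsilon\|_{H^1}\leq\|J'(U_y+\epsilon)-J'(U_y)\|_{H^{-1}}.
\end{align*}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(y_n,\epsilon_n)$ with $\eta=1/n$. Let $v_n=\epsilon_n/\|\epsilon_n\|_{H^1}$. Since $\|\epsilon_n\|_{L^\infty}\to0$ and $f'$ is uniformly continuous on bounded sets,
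\begin{align}\label{lin}
Av_n-f'(U_{y_n})v_n\to0\quad\text{in }H^{-1}.
\end{align}
Along a subsequence, $\tilde v_n=v_n(\cdot+y_n)$ converges to some $v$, weakly in $H^1$ and pointwise.

Let $\psi\in C_c^\infty(\R)$. For large $n$, the support of $\psi(\cdot-y_n)$ misses the origin, and $U_{y_n}=Q(\cdot-y_n)$ on it. Testing \eqref{lin} with this function gives
\begin{align*}
-v''+v-pQ^{p-1}v=0.
\end{align*}
The function $Q'$ solves the same equation. The Wronskian $v'Q'-vQ''$ is constant and integrable, hence zero, so $v$ is a multiple of $Q'$. On the other hand, the orthogonality condition says that $\int\tilde v_nQ'=0$, where the integral is over $\R$ in Case 1 and over $(-y_n,\infty)$ in Case 2. Thus $\langle v,Q'\rangle=0$, and $v=0$.

Finally we test \eqref{lin} with $v_n$. By dominated convergence,
\begin{align*}
\langle Av_n,v_n\rangle=\int f'(U_{y_n})v_n^2+o(1)\leq2p\int Q^{p-1}\tilde v_n^2+o(1)\to0.
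\end{align*}
This contradicts \eqref{coer}, since $\|v_n\|_{H^1}=1$.
\end{proof}

\subsection{The gradient inequality}
Fix $M>0$. From now on, implicit constants may depend on $p,\alpha,\gamma$ and $M$. For $\rho>0$, let
\begin{align*}
B_z=\{\varphi\in X:\ \|\varphi\|_{H^1}\leq M,\ \|\varphi-U_z\|_{L^2}\leq2\rho\}.
\end{align*}

\begin{proposition}\label{grad}
If $\rho>0$ is small enough, then for all $|z|\geq1/\rho$ and $\varphi\in B_z$,
\begin{align*}
|J(\varphi)-J_\infty|\lesssim\|J'(\varphi)\|_{H^{-1}}^2+e^{-\kappa|z|}.
\end{align*}
\end{proposition}

\begin{proof}
Let $y$ minimize $\|\varphi-U_y\|_{L^2}$ on $[z-1,z+1]$, and put $\epsilon=\varphi-U_y$. For small $\rho$,
\begin{align*}
\|U_{z\pm1}-U_z\|_{L^2}\geq\|Q-Q(\cdot+1)\|_{L^2(0,\infty)}>4\rho.
\end{align*}
Hence $y$ is not an endpoint, and $\langle\epsilon,\partial_yU_y\rangle=0$. Moreover $\|\epsilon\|_{L^\infty}^2\leq\|\epsilon\|_{L^2}\|\epsilon'\|_{L^2}\lesssim\rho$. So for small $\rho$, Lemmas \ref{nondeg} and \ref{profile} give
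\begin{align}\label{eps}
\|\epsilon\|_{H^1}\lesssim\|J'(\varphi)\|_{H^{-1}}+e^{-\kappa|z|/2}.
\end{align}
By Taylor's formula,
\begin{align*}
|J(\varphi)-J(U_y)|\lesssim\|J'(U_y)\|_{H^{-1}}\|\epsilon\|_{H^1}+\|\epsilon\|_{H^1}^2.
\end{align*}
The conclusion follows from \eqref{eps} and Lemma \ref{profile}.
\end{proof}

\section{Slow motion of solitary waves}

In this section we prove Theorem \ref{main}. Let $\vec u$ be as in Definition \ref{def}. Replacing $u$ by $-u$ if necessary, we assume $\sigma=1$. By \eqref{glue} and Lemma \ref{profile}, in both cases
\begin{align}\label{conv}
\|u(t)-U_{z(t)}\|_{H^1}\to0,\qquad E(t)\to J_\infty.
\end{align}
In particular $M:=\sup_{t\geq0}\|\vec u(t)\|_{H^1\times L^2}$ is finite. With this $M$, we fix $\rho<\|Q\|_{L^2}$ as in Proposition \ref{grad}.

\subsection{A Lyapunov functional}
The identity \eqref{energy} only dissipates $\partial_tu$. After a small correction of the energy, the whole quantity
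\begin{align*}
D(t)=\left(\|\partial_tu(t)\|_{L^2}^2+\|J'(u(t))\|_{H^{-1}}^2\right)^{1/2}
\end{align*}
is dissipated.

\begin{lemma}\label{lyap}
There exist $c>0$ and a $C^1$ function $V\geq0$ on $[0,\infty)$ such that
\begin{align}\label{V}
V'\leq-cD^2,\qquad\lim_{t\to\infty}V(t)=0,\qquad|V-(J(u)-J_\infty)|\lesssim D^2.
\end{align}
\end{lemma}

\begin{proof}
Let $r=A^{-1}J'(u)=u-A^{-1}f(u)$, so that $\|r\|_{H^1}\sim\|J'(u)\|_{H^{-1}}$. Since $u$ is bounded in $L^\infty$,
\begin{align*}
\|\partial_tr\|_{L^2}=\|\partial_tu-A^{-1}(f'(u)\partial_tu)\|_{L^2}\lesssim\|\partial_tu\|_{L^2}.
\end{align*}
We have $r\in C(H^1)\cap C^1(L^2)$ and $\partial_tu\in C(L^2)\cap C^1(H^{-1})$, so the product rule applies to $\langle\partial_tu,r\rangle$. Equation \eqref{DNKG} reads $\partial_t^2u=-Ar-2\alpha\partial_tu$. By \eqref{coer} and Young's inequality, there are $c_0,C_0>0$ with
\begin{align*}
\frac d{dt}\langle\partial_tu,r\rangle&=-\langle Ar,r\rangle-2\alpha\langle\partial_tu,r\rangle+\langle\partial_tu,\partial_tr\rangle\\
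&\leq-c_0\|r\|_{H^1}^2+C_0\|\partial_tu\|_{L^2}^2.
\end{align*}
We define
\begin{align*}
V=E-J_\infty+\frac{\alpha}{C_0}\langle\partial_tu,r\rangle.
\end{align*}
The first property in \eqref{V} follows from \eqref{energy}. The second follows from \eqref{conv} and $\|\partial_tu\|_{L^2}\to0$, and the third is immediate. Since $V$ decreases to $0$, it is nonnegative.
\end{proof}

\subsection{Estimate of the displacement}

\begin{proposition}\label{slow}
There exists $C_1>0$ with the following property. If $|z|\geq1/\rho$ and $u([s,t])\subset B_z$, then
\begin{align*}
\|u(t)-u(s)\|_{L^2}\leq C_1\left(\sqrt{V(s)}+\sqrt{(t-s)e^{-\kappa|z|}}\right).
\end{align*}
\end{proposition}

\begin{proof}
The left-hand side is at most $\int_s^tD$. By Proposition \ref{grad} and \eqref{V}, there is $C_2>0$ such that
\begin{align}\label{loj}
V\leq C_2\left(D^2+e^{-\kappa|z|}\right)\quad\text{on }[s,t].
\end{align}
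Let $\tau$ be the first time in $[s,t]$ at which $V\leq2C_2e^{-\kappa|z|}$, and let $\tau=t$ if there is no such time.

On $(s,\tau)$, \eqref{loj} gives $0<V\leq2C_2D^2$. Hence $-(\sqrt V)'\geq cD^2/(2\sqrt V)\gtrsim D$, and
\begin{align*}
\int_s^\tau D\lesssim\sqrt{V(s)}.
\end{align*}
If $\tau<t$, then the Cauchy--Schwarz inequality, \eqref{V} and $V\geq0$ give
\begin{align*}
\left(\int_\tau^tD\right)^2\leq(t-\tau)\int_\tau^tD^2\lesssim(t-s)V(\tau)\lesssim(t-s)e^{-\kappa|z|}.
\end{align*}
The two estimates together prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $T$ so large that, for all $t\geq T$,
\begin{align}\label{T}
C_1\sqrt{V(t)}\leq\frac\rho2,\qquad|z(t)|\geq\frac1\rho,\qquad\|u(t)-U_{z(t)}\|_{L^2}\leq\rho.
\end{align}
By \eqref{conv} and $|z(t)|\to\infty$, we have $u(t)\rightharpoonup0$ in $L^2$ and $\liminf\|u(t)\|_{L^2}\geq\|Q\|_{L^2}>\rho$. Hence $\|u(t)-u(T)\|_{L^2}>\rho$ for all large $t$.

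Fix such a $t$, and let $s\in(T,t)$ be the last time before $t$ at which $\|u(t)-u(s)\|_{L^2}=\rho$. On $[s,t]$ the solution stays within $L^2$ distance $\rho$ of $u(t)$, so $u([s,t])\subset B_{z(t)}$. Proposition \ref{slow}, with the fixed number $z=z(t)$, and \eqref{T} give
\begin{align*}
\rho\leq\frac\rho2+C_1\sqrt{te^{-\kappa|z(t)|}}.
\end{align*}
That is, $|z(t)|\leq\frac1\kappa\log t+\frac2\kappa\log(2C_1/\rho)$.
\end{proof}

\section{Optimality of the bound}

In this section we assume $\gamma\neq0$ and keep the notation of Section 3.

\subsection{Estimate of the force}

\begin{lemma}\label{force}
If $|z|$ is large enough and $\varphi\in B_z$, then $\|J'(\varphi)\|_{H^{-1}}\gtrsim e^{-\kappa|z|}$.
\end{lemma}

\begin{proof}
By reflection we take $z>0$. Write $\varphi=U_y+\epsilon$ as in the proof of Proposition \ref{grad}. We may assume $\|J'(\varphi)\|_{H^{-1}}\leq e^{-\kappa z}$, and then $\|\epsilon\|_{H^1}\lesssim e^{-y}$ by \eqref{eps}. Below, $o(\cdot)$ refers to $z\to\infty$ and is uniform in $\varphi$.

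Let $w=A^{-1}f(\varphi)$. Then $\|\varphi-w\|_{H^1}\lesssim\|J'(\varphi)\|_{H^{-1}}$, $w\in H^2(\R\setminus\{0\})$, and
\begin{align}\label{w}
-w''+w=f(\varphi)\quad(x\neq0),\qquad w'(0^+)-w'(0^-)=-\gamma w(0).
\end{align}
Multiplying by $e^{-|x|}$ and integrating on each half-line, we find
\begin{align*}
w(0)\pm w'(0^\pm)=I_\pm:=\int_{\pm x>0}e^{-|x|}f(\varphi),\qquad(2-\gamma)w(0)=I_++I_-.
\end{align*}
Since $|f(\varphi)-f(U_y)|\lesssim(U_y^{p-1}+|\epsilon|^{p-1})|\epsilon|$ and $\int e^{-|x|}U_y^{p-1}\to0$, replacing $\varphi$ by $U_y$ changes $I_\pm$ by $o(e^{-y})$. Therefore
\begin{align*}
I_+=e^{-y}\left(\int_\R e^{-x}Q^p+o(1)\right),
\end{align*}
while $I_-=o(e^{-y})$ in Case 1 and $I_-=I_+$ in Case 2. It follows that $w(0)\sim e^{-y}$. In Case 1 we also get $w'(0^+)=(1-\gamma+o(1))w(0)$. In Case 2, $w$ is even, so $w'(0^+)=-\frac\gamma2w(0)$ exactly.

Next we multiply \eqref{w} by $w'$ and integrate on $(0,\infty)$:
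\begin{align*}
\left|\frac{w'(0^+)^2-w(0)^2}2+\frac{w(0)^{p+1}}{p+1}\right|=\left|\int_0^\infty(f(\varphi)-f(w))w'\right|\lesssim\|J'(\varphi)\|_{H^{-1}}.
\end{align*}
The expression on the left is the absolute value of
\begin{align*}
\frac{\gamma(\gamma-2)+o(1)}2\,w(0)^2\quad\text{(Case 1)},\qquad\frac{\gamma^2-4}8\,w(0)^2+\frac{w(0)^{p+1}}{p+1}\quad\text{(Case 2)}.
\end{align*}
In both cases it is comparable to $w(0)^\kappa\sim e^{-\kappa z}$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{sharp}]
Only the lower bound remains. For large $t$ we have $u(t)\in B_{z(t)}$, and $D$ is bounded. Proposition \ref{grad}, \eqref{V} and Lemma \ref{force} then give $V\lesssim D^2+e^{-\kappa|z(t)|}\lesssim D$. Hence $-V'\gtrsim V^2$, and for large $t$,
\begin{align}\label{decay}
\int_t^\infty D^2\lesssim V(t)\lesssim\frac1t.
\end{align}
By \eqref{decay} and the Cauchy--Schwarz inequality, $\|u(\tau)-u(t)\|_{L^2}\lesssim\sqrt\theta$ for $t\leq\tau\leq(1+\theta)t$. We fix $\theta>0$, independent of $t$, so that this distance is at most $\rho$. By \eqref{T}, $u(\tau)\in B_{z(t)}$ on this interval, and Lemma \ref{force} gives $D(\tau)\gtrsim e^{-\kappa|z(t)|}$ there. Using \eqref{decay} once more, we obtain
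\begin{align*}
\theta te^{-2\kappa|z(t)|}\lesssim\frac1t,
\end{align*}
which means $|z(t)|\geq\frac1\kappa\log t-C$.
\end{proof}

\end{document}
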